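\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{informal}{Informal Theorem}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1\ }}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\prof}{\mathbf{x}}
\newcommand{\Prop}{\mathsf{P}}
\newcommand{\GPair}{\mathsf{G}}
\newcommand{\Mix}[1]{\mathsf{M}_{#1}}
\newcommand{\deq}{\triangleq}
\newcommand{\reals}{\mathbb{R}}

\title{A Short Proof of the $11/3$ Bound in Strategyproof Two-Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of placing two facilities in a metric space, without payments, for agents who may lie about their locations. Ma and Peng (2026) proved that a mixture of the Proportional and Global Pair mechanisms is strategyproof on all Ptolemaic spaces and has approximation ratio exactly $11/3$. Their proof depends on three long case analyses.

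We give a short, self-contained proof of the same theorem. The main idea is to attach to each agent the number $3c^2/(e+3c)$, where $c\le e$ are her distances to the two facilities of a reference solution. With this choice, the bound for Global Pair comes from one application of the Cauchy--Schwarz inequality, and the bound for Proportional comes from one sum of two squares. The hard case of the incentive analysis reduces to a weighted sum of two triangle inequalities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a facility location game, $n$ agents tell a planner where they are, and the planner decides where to build. Every agent travels to the closest facility, and the planner wants the total distance traveled to be small. Since locations are private and payments are unavailable, the rule itself must make honest reporting optimal, that is, it must be \emph{strategyproof}. \citet{PT09} asked how closely such rules can approximate the optimum.

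With one facility on the line, the median rule loses nothing \citep{Moulin80,PT09}. With two facilities, \citet{LSWZ10} showed that deterministic rules lose a factor $\Omega(n)$, while their randomized \emph{Proportional} mechanism loses at most a factor $4$ in any metric space. This stood until \citet{MP26} introduced the \emph{Global Pair} mechanism and mixed it with Proportional. Their main theorem states that the mixture has ratio $11/3$ and is strategyproof on Ptolemaic spaces. In a separate result, not treated here, they proved a lower bound of $(1+\sqrt2)/2$ for all strategyproof mechanisms.

Related work has concentrated on the line. \citet{Jia26} found the same mixture independently and determined its ratio on $\reals$ for every mixing weight, the best value being $(74+4\sqrt3)/23\approx3.519$. That analysis uses the order of the line. \citet{Jia26} and \citet{AMS26} also gave strategyproof constant-factor mechanisms for three facilities on $\reals$. For general Ptolemaic spaces, the only earlier proof of the $11/3$ theorem that we know is the original one.

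\subsection{Our contribution and techniques}

We reprove the main theorem of \citet{MP26} in full, assuming no earlier result about either mechanism.

\begin{informal}[Theorem~\ref{thm:main}; due to \citealp{MP26}]
A $2:1$ mixture of Proportional and Global Pair has worst-case ratio $11/3$ over all metric spaces, and it is strategyproof whenever the space is Ptolemaic.
\end{informal}

We keep the plan of Ma and Peng, which is to bound the two mechanisms with a common correction term that cancels in the mixture. What we change is the term. Theirs, the \emph{dispersion}, compares an agent's optimal cost with the distance between the optimal facilities and caps the quotient at $1$. Ours compares her distance $c_i$ to the nearer facility with her own distance $e_i$ to the farther one, and needs no cap.

\begin{informal}[Theorems~\ref{thm:gp} and~\ref{thm:prop}]
Take any two distinct facility locations, and let $C=\sum_i c_i$ and $Q=\sum_i 3c_i^2/(e_i+3c_i)$. Then Global Pair costs at most $3C+2Q$, and Proportional costs at most $4C-Q$.
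\end{informal}

The formula is suggested by the Proportional mechanism. Its cost given the first selected agent $k$ contains a term of the form $UV/(U+V)$, where $U$ and $V$ are roughly $n_1c_k$ and $n_2e_k$, and $n_1,n_2$ count the agents served by each facility. We bound this term by $(e_kU+c_kV)/(e_k+3c_k)$. The numerator is then roughly $(n_1+n_2)c_ke_k$, so the individual values of $n_1$ and $n_2$ no longer matter.

\xhdr{Comparison with the original proof.}
Each of the three long computations of \citet{MP26} is replaced by a few lines.
\begin{itemize}
\item For Proportional, their Appendix~D uses the $1$-median property of optimal facilities, a comparison of cluster sizes, and a piecewise four-parameter inequality whose errors cancel only after summation. We use the identity~\eqref{eq:sos}.
\item For Global Pair, their Appendix~C treats a triple that meets both clusters by going through three orderings of its sides, each with subcases. We use the single estimate~\eqref{eq:cs}.
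\item For truthfulness, the last case of their Appendix~A needs polynomial expansions, further subcases and a constrained minimization. It becomes Case~2 in the proof of Theorem~\ref{thm:sp}.
\end{itemize}
The surrounding framework is theirs: the grouping of terms by triples, the bound~\eqref{eq:g} and the other two incentive cases, the fixed-anchor estimate~\eqref{eq:anchor}, and the tight instance. Conditioning on the anchor, and the truthfulness of Proportional, go back to \citet{LSWZ10}. Cyclic grouping with repeated indices also appears in \citet{AMS26}. All of these steps are proved below.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(\Omega,d)$ is a metric space with at least two points. One further assumption is needed for incentives only.

\begin{definition}[Ptolemaic space]
We call $(\Omega,d)$ \emph{Ptolemaic} if, for all $w,x,y,z\in\Omega$,
\[
  d(w,x)\,d(y,z)\le d(w,y)\,d(x,z)+d(w,z)\,d(x,y).
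\]
\end{definition}

Examples include Euclidean spaces and, more generally, $\mathrm{CAT}(0)$ spaces \citep{FLS07}.

The agents $N=\{1,\dots,n\}$ have a \emph{profile} of locations $\prof=\langle x_1,\dots,x_n\rangle\in\Omega^n$, and we write $d_{ij}\deq d(x_i,x_j)$. A \emph{mechanism} $f$ turns the reported profile into a random pair of points. An agent pays the distance from her true location to the closer point. The mechanism is \emph{strategyproof} if, whatever the others report, the truthful report minimizes each agent's expected cost.

Let $\SC(f,\prof)$ be the expected total cost under truthful reports, and let $\OPT(\prof)$ be the infimum of the total cost over all pairs of points. The \emph{approximation ratio} of $f$ is the least $\rho$ such that $\SC(f,\prof)\le\rho\OPT(\prof)$ for all $n$ and $\prof$.

\begin{definition}[The mechanisms]
The \emph{Proportional} mechanism $\Prop$ selects a uniformly random \emph{anchor} $k\in N$, and then an agent $i$ with probability proportional to $d_{ik}$. The \emph{Global Pair} mechanism $\GPair$ selects one of all the pairs $\{i,j\}$, with probability proportional to $d_{ij}$. Both build at the two selected reports, or at the common report if all reports agree. For $\lambda\in[0,1]$, the \emph{mixture} $\Mix{\lambda}$ follows $\Prop$ with probability $\lambda$ and $\GPair$ otherwise.
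\end{definition}

The next definition takes the place of the dispersion.

\begin{definition}[Correction term]\label{def:q}
Fix a profile and a \emph{reference pair} of distinct points $\ell_1,\ell_2\in\Omega$, not necessarily optimal. Let $c_i$ be the smaller and $e_i>0$ the larger of $d(x_i,\ell_1)$ and $d(x_i,\ell_2)$. Set
\[
  q_i\deq\frac{3c_i^2}{e_i+3c_i},\qquad
  C\deq\sum_{i\in N}c_i,\qquad
  Q\deq\sum_{i\in N}q_i .
\]
\end{definition}

Assigning each agent to her nearer reference point, with ties broken arbitrarily, splits $N$ into two possibly empty \emph{clusters} $L_1,L_2$. Their sizes are $n_1,n_2$, and their contributions to $C$ are $C_1,C_2$.

\section{The Two Mechanisms and Their Mixture}
\label{sec:mech}

Section~\ref{sec:sp} deals with incentives. Section~\ref{sec:approx}, which is independent of it until the final theorem, proves the two cost bounds and combines them.

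\subsection{Truthfulness of the two mechanisms}
\label{sec:sp}

\begin{theorem}[Truthfulness]\label{thm:sp}
The mechanism $\Prop$ is strategyproof. If $(\Omega,d)$ is Ptolemaic, then so is $\GPair$.
\end{theorem}

\begin{proof}
Suppose an agent at $x$ reports $x'$. In this proof all indices refer to the other agents, whose reports are $x_i$. Put
\[
  r=d(x,x'),\qquad u_i=d(x,x_i),\qquad v_i=d(x',x_i),\qquad
  g_i(t)=v_i\bigl(\min\{r,u_i\}-t\bigr)+tu_i .
\]
If $0\le t\le\min\{r,u_i\}$, both summands of $g_i(t)$ are nonnegative. If $r\le t\le u_i$, then $v_i\le u_i+r$ gives
\begin{equation}\label{eq:g}
  g_i(t)\ge(u_i+r)(r-t)+tu_i\ge r(u_i-t).
\end{equation}
Hence $g_i\ge0$ on $[0,u_i]$.

Both $\GPair$, and $\Prop$ conditioned on its anchor, draw from a fixed list of pairs of agents, weighted by reported distance. Let $\tau$ be the deviator's expected cost in such a draw when she is truthful. We may assume $\tau>0$. Then some listed pair without her has positive weight, so the total weight is positive under either report. The sum of $\text{weight}\cdot(\text{her cost}-\tau)$ over the list is zero when she is truthful, and we must show that it is nonnegative when she lies. The lie affects only pairs that contain her. For the pair she forms with $i$, it replaces the term $u_i(0-\tau)$ by $v_i(\min\{r,u_i\}-\tau)$, which adds exactly $g_i(\tau)$.

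\xhdr{Proportional.}
As $\tau>0$, the anchor is another agent $i$. Only one listed pair contains the deviator, and $\tau\le u_i$, so the change is $g_i(\tau)\ge0$. Averaging over the uniform anchor proves the claim.

\xhdr{Global Pair.}
We need $\sum_i g_i(\tau)\ge0$. The deviator's realized truthful cost $X$ is $0$ if she is selected, and $\min\{u_j,u_k\}$ if $\{j,k\}$ is selected. Since $g_i$ is affine, $g_i(\tau)=\mathbb{E}[g_i(X)]$. As $g_i(0)\ge0$, it is enough to show
\[
  \sum_{i,j,k}d_{jk}\,g_i\bigl(\min\{u_j,u_k\}\bigr)\ge0,
\]
where indices may repeat. Averaging over the cyclic shifts of $(i,j,k)$ reduces this to
\[
  d_{jk}\,g_i(u_j)+d_{ik}\,g_j(u_i)+d_{ij}\,g_k(u_i)\ge0
  \qquad\text{whenever }u_i\le u_j\le u_k .
\]
Write $t=u_i$ and $\Delta=u_j-u_i$. We have $g_i(u_j)=g_i(u_i)-\Delta(v_i-u_i)\ge-\Delta\min\{r,v_i\}$, so it remains to check
\begin{equation}\label{eq:sp}
  d_{ik}\,g_j(t)+d_{ij}\,g_k(t)\ge\Delta\min\{r,v_i\}\,d_{jk}.
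\end{equation}

\xhdr{Case 1: $r\le u_i$.}
By~\eqref{eq:g}, both $g_j(t)$ and $g_k(t)$ are at least $r\Delta$. Now~\eqref{eq:sp} follows from $d_{ik}+d_{ij}\ge d_{jk}$.

\xhdr{Case 2: $u_i<r<u_j$.}
The triangle inequalities through $x'$ and through $x$ give
\[
  g_j(t)+g_k(t)=(r-t)(v_j+v_k)+t(u_j+u_k)\ge r\,d_{jk}.
\]
Now~\eqref{eq:sp} follows because $g_j(t),g_k(t)\ge0$, while $d_{ij}\ge u_j-u_i=\Delta$ and $d_{ik}\ge u_k-u_i\ge\Delta$.

\xhdr{Case 3: $r\ge u_j$.}
By definition, $g_j(t)\ge\Delta v_j$ and $g_k(t)\ge\Delta v_k$. Now~\eqref{eq:sp} follows from the Ptolemy inequality $v_jd_{ik}+v_kd_{ij}\ge v_id_{jk}$.
\end{proof}

The coin that chooses between $\Prop$ and $\GPair$ ignores the reports, so the mixture inherits this property.

\begin{corollary}\label{cor:sp}
On a Ptolemaic space, all the mixtures $\Mix{\lambda}$ are strategyproof.
\end{corollary}

\subsection{Approximation analysis by the correction term}
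\label{sec:approx}

From now on the metric is arbitrary. Fix a profile and a reference pair as in Definition~\ref{def:q}. If all agents share one location, both mechanisms cost $0$, and both bounds below hold because $0\le Q\le C$. We exclude this case. The costs of both mechanisms are built from the terms
\[
  T_{ij}^{k}\deq d_{ij}\min\{d_{ik},d_{jk}\},
\]
the weight of the pair $\{i,j\}$ times the cost that it leaves to agent $k$.

\begin{lemma}\label{lem:triangle}
For agents $i,j,k$, not necessarily distinct, let $a=d_{ij}$, $b=\min\{d_{ik},d_{jk}\}$ and $\mu=\min\{a,b\}$. Then
\[
  T_{ij}^k=ab,\qquad T_{ik}^j+T_{jk}^i\le2ab+\mu^2\le3ab .
\]
If $i$ and $j$ share a cluster, then also $ab\le c_id_{jk}+c_jd_{ik}$.
\end{lemma}

\begin{proof}
By symmetry assume $b=d_{jk}$. Then $T_{jk}^i\le ab$ and $T_{ik}^j=d_{ik}\,\mu\le(a+b)\mu=ab+\mu^2$. The last assertion holds because $a\le c_i+c_j$ within a cluster.
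\end{proof}

\begin{theorem}\label{thm:gp}
For every profile and reference pair, $\SC(\GPair,\prof)\le3C+2Q$.
\end{theorem}

\begin{proof}
Let $H_i=3c_i+2q_i$ and $W=\sum_{i<j}d_{ij}$. We show that any three distinct agents satisfy
\begin{equation}\label{eq:triple}
  T_{ij}^k+T_{ik}^j+T_{jk}^i\le H_id_{jk}+H_jd_{ik}+H_kd_{ij}.
\end{equation}
Summed over unordered triples, the left side equals $W\cdot\SC(\GPair,\prof)$ and the right side is at most $W\sum_iH_i=W(3C+2Q)$. So~\eqref{eq:triple} proves the theorem.

If all three agents share a cluster, apply the last assertion of Lemma~\ref{lem:triangle} to each term. The left side is then at most $2(c_id_{jk}+c_jd_{ik}+c_kd_{ij})$, which suffices.

Otherwise, let $i,j$ lie in one cluster and $k$ in the other. Take $a,b,\mu$ from Lemma~\ref{lem:triangle}, and put $\sigma=c_i+c_j\ge a$ and $D=b+2\sigma+c_k$. Passing through $x_k$ to the farther reference point, we get
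\[
  e_i+e_j\le d_{ik}+d_{jk}+2c_k\le2b+\sigma+2c_k .
\]
Thus $0<e_i+e_j+3\sigma\le2D$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
  q_i+q_j\ge\frac{3\sigma^2}{e_i+e_j+3\sigma}\ge\frac{3\sigma^2}{2D}.
\end{equation}
Since $\mu^2$ is at most each of $\sigma^2$, $b\sigma$ and $aD$, we have
$\mu^2D=\mu^2b+2\mu^2\sigma+\mu^2c_k\le3b\sigma^2+aDc_k$.
Dividing by $D$ and using~\eqref{eq:cs} yields $\mu^2\le2b(q_i+q_j)+ac_k$. By Lemma~\ref{lem:triangle}, the left side of~\eqref{eq:triple} is therefore at most
\[
  3ab+\mu^2\le3b\sigma+2b(q_i+q_j)+ac_k=b(H_i+H_j)+ac_k ,
\]
and this is at most the right side.
\end{proof}

\begin{theorem}\label{thm:prop}
For every profile and reference pair, $\SC(\Prop,\prof)\le4C-Q$.
\end{theorem}

\begin{proof}
Let $P_k$ be the expected total cost given that the anchor is $k$. Suppose $k\in L_1$, and put $U=\sum_{i\in L_1}d_{ik}$ and $V=\sum_{i\in L_2}d_{ik}$. Then $U+V>0$ and $(U+V)P_k=\sum_{i,j\in N}T_{ik}^j$. By Lemma~\ref{lem:triangle}, the terms with $i,j\in L_2$ add up to at most
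\[
  \frac32\sum_{i,j\in L_2}(c_id_{jk}+c_jd_{ik})=3C_2V .
\]
The remaining terms add up to at most $U^2+2UV$, because $T_{ik}^j\le d_{ik}d_{jk}$. Hence, with $Y=\max\{V-3C_2,0\}$,
\begin{equation}\label{eq:anchor}
  P_k\le\frac{U^2+2UV+3C_2V}{U+V}\le U+3C_2+\frac{UY}{U+V}.
\end{equation}
The triangle inequality gives $U\le C_1+n_1c_k$ and $V\le C_2+n_2e_k$, so $Y\le n_2e_k$. Now observe that
\begin{equation}\label{eq:sos}
  (U+Y)(e_kU+c_kY)-(e_k+3c_k)\,UY=(e_k-c_k)U^2+c_k(U-Y)^2\ge0 .
\end{equation}
As $Y\le V$, it follows that
\[
  \frac{UY}{U+V}\le\frac{e_kU+c_kY}{e_k+3c_k}
  \le C_1+\frac{(n_1+n_2)\,c_ke_k}{e_k+3c_k}=C_1+n(c_k-q_k).
\]
Substituting into~\eqref{eq:anchor}, we obtain $P_k\le2C_1+3C_2+n_1c_k+n(c_k-q_k)$, and so
\[
  \sum_{k\in L_1}P_k\le3n_1C+n\sum_{k\in L_1}(c_k-q_k).
\]
Add the corresponding bound for $L_2$ and divide by $n$. The result is $\SC(\Prop,\prof)\le3C+(C-Q)$.
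\end{proof}

Weighting the two bounds in the proportion $1:2$ eliminates $Q$.

\begin{theorem}[\citealp{MP26}]\label{thm:main}
On a Ptolemaic space, $\Mix{2/3}$ is strategyproof. On any metric space, every profile satisfies $\SC(\Mix{2/3},\prof)\le\frac{11}{3}\OPT(\prof)$. The approximation ratio equals $11/3$ on $\reals$, and on every space containing an isometric copy of a nondegenerate interval.
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:sp}. By Theorems~\ref{thm:gp} and~\ref{thm:prop}, every reference pair satisfies
\[
  \SC(\Mix{2/3},\prof)\le\tfrac23(4C-Q)+\tfrac13(3C+2Q)=\tfrac{11}{3}\,C .
\]
The infimum of $C$ over reference pairs is $\OPT(\prof)$, since moving one of two coinciding facilities never raises the cost. This proves the second statement.

For the third, let $m\ge2$ and $R=m^2$. Place $m$ agents at $0$, one at $1$ and one at $R$. Ratios are invariant under scaling, so this profile can be used in any interval. The facility pairs $\{0,1\}$, $\{0,R\}$ and $\{1,R\}$ have total costs $R-1$, $1$ and $m$. In particular $\OPT(\prof)\le1$. Global Pair gives these outcomes the weights $m$, $mR$ and $R-1$. For Proportional we count only the anchors at $0$ and $1$. As $m\to\infty$,
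\begin{align*}
  \SC(\GPair,\prof)&=\frac{m(3R-2)}{m+mR+R-1}\longrightarrow3,\\
  \SC(\Prop,\prof)&\ge\frac{m}{m+2}\cdot\frac{2R-1}{R+1}
     +\frac{1}{m+2}\cdot\frac{2m(R-1)}{m+R-1}\longrightarrow4 .
\end{align*}
So the ratio of $\Mix{2/3}$ is at least $\frac23\cdot4+\frac13\cdot3=\frac{11}{3}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We gave a short proof of the $11/3$ theorem of \citet{MP26}. Measuring each agent against both reference facilities makes the cluster sizes drop out of the analysis of Proportional, and the same quantity bounds Global Pair through Cauchy--Schwarz. Neither bound requires the reference facilities to be optimal, or an optimum to exist.

The argument does not identify the best mixing weight. It would be interesting to know whether another function of $c_i$ and $e_i$ extends the ratio $(74+4\sqrt3)/23$ of \citet{Jia26} from the line to all metric spaces.

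\end{document}
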